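\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fV}{\mathfrak{V}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{A short proof of the functoriality of virtual pullbacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Qu's theorem that $K$-theoretic virtual pullbacks are bivariant and functorial. Functoriality is obtained by specializing one class in two orders on a fiber product of deformation spaces. The normal sheaf computation of Kim, Kresch and Pantev is not needed.
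\end{abstract}

\maketitle

\section*{Introduction}

\subsection{}
A DM morphism $f\colon X\to Y$ with a perfect obstruction theory has a virtual pullback $f^!$, constructed by Manolache \cite{Ma} on Chow groups and by Qu \cite{Qu} on Grothendieck groups of coherent sheaves. The main result of \cite{Qu} (Proposition 2.5, Theorem 2.6 and Proposition 2.11 there) says that these operations are bivariant classes, that they commute with each other, and that
\[
h^!=f^!\circ g^!
\]
when $f$, $g$ and $h=g\circ f$ carry compatible obstruction theories. The localization and degeneration formulas of that paper are applications of it. This note reproves the main result in the same generality, as Theorems \ref{thm:biv} and \ref{thm:func}.

\subsection{}
Fix an arbitrary field $k$. A stack means a quasi-separated algebraic stack of finite type over $k$. Diagrams and fiber products are $2$-categorical, and $K$-groups have integer coefficients. For a function $t$ on a stack $Z$, we write $Z_{t=0}$ for its zero locus and $Z_{t\ne0}$ for the complement.

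\subsection{}
The substantial assertion is functoriality for $X\xrightarrow{f}Y\xrightarrow{g}S$. Let $M_g$ be the deformation of $S$ to the normal cone $C_g$. The proofs in \cite{Ma,Qu} and the variants in \cite{KP,Pa} follow Kim, Kresch and Pantev \cite{KKP}, and study the normal cone of $X\times\bA^1\to M_g$. To embed this cone in a vector bundle stack, they rely on \cite[Proposition 1]{KKP}, which expresses the normal sheaf through a mapping cone of cotangent complexes. That reduces the problem to the case where $g$ is the zero section of a cone stack. In \cite{Qu} this case takes two more reductions, the last of which repeats the deformation.

We use the fiber products
\[
W=M_h\times_{M_g}(Y\times\bA^1),\qquad D=M_h\times_{M_g}P
\]
instead. Here $P$ is the base change of $M_g$ along $(s,t)\mapsto st$, and $P\to M_g$ multiplies normal vectors by $s$. The stack $W$ contains $M_f$, so it can be used to compute $f^!$. The stack $D$ is $S\times\Gm^2$ away from the two axes. Its restrictions to the axes are again fiber products, so the embeddings we need are just fiber products of the given ones. Specializing a class on $S$ first in $t$ and then in $s$ computes $h^!$, and the other order computes $f^!\circ g^!$.

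These fiber products need not be flat over the parameters, but specialization does not require flatness. Thus no cotangent complex or normal cone of a map into a deformation space is computed, and there is no reduction to special cases.

\subsection{}
Several ingredients come from earlier work. Comparing two iterated specializations is the method of Rost \cite{Ro}, used for regular immersions and quasi-smooth morphisms in \cite{DJK,Kh1}; see \cite{DFJ,Ta} for recent refinements. In those settings the normal cones are already bundles. For closed immersions, the closure of $S\times\Gm^2$ in $D$ is the double deformation space of \cite{Ro,KKP}, described as a dilatation in \cite{May}. The stack $\fV$ in the proof of Theorem \ref{thm:func} is the family of vector bundle stacks used in \cite{KKP}. Lemma \ref{lem:univ} is the classical form of the universal property in \cite{HKR}, and the interpolation in Lemma \ref{lem:W} follows Park \cite[proof of Theorem 2.2]{Pa}. The formal proof of commutativity is suggested in \cite[Remark 2.7]{Qu}; compare \cite[Lemmas 3.3 and 3.4]{CI} for Chow groups. What we add is the use of $W$ and $D$, which lets the two-specialization argument run directly for arbitrary obstruction theories.

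Section 1 contains background and two lemmas on deformation spaces. The theorems are proved in Section 2.

\section{Preliminaries}

\subsection{DM morphisms}\label{ss:dm}
A morphism is DM if its diagonal is unramified. We regard morphisms of stacks as the objects of a $2$-category, in which a map $f'\to f$ is a commutative square. Fiber products are formed separately on sources and targets.

A \emph{chart} of $f\colon X\to Y$ is a map $f_0\to f$, where $f_0\colon X_0\to Y_0$ is a closed immersion of affine schemes and $X_0\to X$, $Y_0\to Y$ are smooth surjections. It gives a groupoid $f_1=f_0\times_ff_0\rightrightarrows f_0$. Consider the following increasing sequence of classes:
\begin{enumerate}
\item[(i)] closed immersions of schemes;
\item[(ii)] immersions of schemes;
\item[(iii)] unramified morphisms of algebraic spaces;
\item[(iv)] DM morphisms of stacks.
\end{enumerate}
A morphism in (ii), (iii), (iv) has a Zariski, \'etale, smooth chart respectively, and for such a chart $f_1$ lies in the preceding class.

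\subsection{Deformation spaces}
We recall the construction of \cite{Fu,Kr,KKP}; see \cite[Theorem 2.31]{Ma}. For a closed immersion $f\colon X\to Y$ with ideal $I$, set
\[
M_f=\Spec\cO_Y[t,I/t],\qquad \cO_Y[t,I/t]\subset\cO_Y[t,t^{-1}].
\]
For the classes (ii)--(iv) in turn, $M_f$ is the quotient of the smooth groupoid $M_{f_1}\rightrightarrows M_{f_0}$. It is an algebraic space in cases (i)--(iii). At each stage the groupoid consists of quasi-separated algebraic spaces of finite type, so $M_f$ is a stack in our sense.

The stack $M_f$ lies over $Y\times\bA^1$ and is flat over $\bA^1=\Spec k[t]$. It equals $Y\times\Gm$ where $t\neq0$, and its fiber at $t=0$ is the intrinsic normal cone $C_f$. The cone stack structure of $C_f$ is induced by $C_{f_1}\rightrightarrows C_{f_0}$. The projections form a map $(C_f\to M_f)\to f$, and all of this is functorial in $f$. Note that $M_{\id_Y}=Y\times\bA^1$.

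\begin{lem}[{cf. \cite[Theorem A]{HKR}}]\label{lem:univ}
Let $T$ be a stack flat over $\bA^1$. Composition with $(C_f\to M_f)\to f$ is an equivalence from the groupoid of $\bA^1$-morphisms $T\to M_f$ to the groupoid $F_f(T)$ of maps $(T_{t=0}\to T)\to f$.
\end{lem}

\begin{proof}
By descent we may work on schemes $T$ flat over $\bA^1$, with the \'etale topology. In case (i), both sides classify the maps $T\to Y$ with $I\cO_T\subset t\cO_T$, because $t$ is a nonzerodivisor on $T$.

Now argue by induction along (i)--(iv). Clearly $F_{f_1}=F_{f_0}\times_{F_f}F_{f_0}$. If $F_{f_0}\to F_f$ is \'etale locally surjective, then $F_f$ and $M_f$ are quotients of the same groupoid, and we are done. As everything is of finite presentation, surjectivity may be checked on the strict henselizations of $T$. If $T_{t=0}$ is empty, lift $T\to Y$ to $Y_0$. Otherwise $T_{t=0}$ is strictly henselian, and we lift $T_{t=0}\to X$ to $X_0$. This gives a section of the smooth morphism $Y_0\times_YT\to T$ over $T_{t=0}$, which extends to $T$ by Hensel's lemma.
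\end{proof}

\begin{lem}\label{lem:prod}
Let $f=a\times_bc$, where $f,a,b,c$ are DM morphisms. Then $M_f\to M_a\times_{M_b}M_c$ is a closed immersion, and an isomorphism where $t\neq0$.
\end{lem}

\begin{proof}
Where $t\ne0$, both sides are the product of the target of $f$ with $\Gm$. Hence the closed substack $Z\subset M_a\times_{M_b}M_c$ defined by the ideal of $t$-power torsion is flat over $\bA^1$. Every $\bA^1$-morphism from a flat $T$ to the fiber product factors through $Z$. So $Z$ and $M_f$ both represent $F_a\times_{F_b}F_c=F_f$ among stacks flat over $\bA^1$, and $M_f\simeq Z$.
\end{proof}

\subsection{Grothendieck groups of coherent sheaves}
Let $K_0(T)$ be the Grothendieck group of coherent sheaves on $T$. Proper pushforwards $p_*[F]=\sum(-1)^n[R^np_*F]$ are taken along proper DM morphisms that are concentrated \cite[Definition 2.4]{HR}, so that the sum is finite.\footnote{This is automatic in characteristic zero, and for representable or tame morphisms. For $B(\mathbb{Z}/p)\to\Spec k$ in characteristic $p$ the sum is infinite and defines no pushforward.}

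A morphism $i\colon Z'\to Z$ of finite Tor dimension defines, for every $T\to Z$, a \emph{Gysin pullback}
\[
i^!\colon K_0(T)\to K_0(Z'\times_ZT),\qquad [F]\mapsto\sum_n(-1)^n[\Tor_n^Z(\cO_{Z'},F)].
\]
This includes flat pullbacks, which we write with an upper star. It also includes pullbacks along morphisms that are smooth locally regular immersions, such as sections of smooth morphisms. We use the following standard facts.
\begin{enumerate}
\item[(K1)] For a closed substack $Z\subset T$, the sequence $K_0(Z)\to K_0(T)\to K_0(T\setminus Z)\to0$ is exact.
\item[(K2)] Proper pushforwards are functorial. Gysin pullbacks commute with proper pushforwards and with each other.
\item[(K3)] Gysin pullbacks satisfy $(j\circ i)^!=i^!\circ j^!$, and are unchanged when $i$ is replaced by a Tor-independent base change. In particular, if $z$ is a section of a smooth morphism $V\to B$ and $z'$ is its base change along $B'\to B$, then $z^!=z'^!$ on $K_0(V\times_BB')$.
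\item[(K4)] The Gysin pullbacks $K_0(T\times\bA^1)\to K_0(T)$ at $0$ and at $1$ agree.
\end{enumerate}
Fact (K1) comes from extending coherent sheaves \cite[\S15]{LMB}. Facts (K2) and (K3) come from the Leray spectral sequence, derived base change, and the symmetry and associativity of the derived tensor product. See \cite[\S3]{AS} for schemes; the spectral sequences involved are compatible with flat base change and descend to stacks (see also \cite[\S3]{Kh2}). For (K4), extend a sheaf to $F$ on $T\times\bP^1$. Both pullbacks are then $\pr_{T*}([F]-[F(-1)])$.

\subsection{Bivariant classes}
A bivariant class for $X\to Y$ assigns to every $Y'\to Y$ a homomorphism $K_0(Y')\to K_0(X\times_YY')$, in a way that commutes with proper pushforwards and with all Gysin pullbacks, flat ones included. Such a class is in particular bivariant in the sense of \cite[\S1.4]{Qu}. By (K2), Gysin pullbacks are bivariant classes.

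\subsection{Perfect obstruction theories}\label{ss:pot}
We recall the formalism of \cite[\S\S2--4, 7]{BF} and \cite[\S\S2--3]{Ma}. Derived categories carry their usual enhancement, so that homotopies make sense. Let $E$ be a complex on $X$ with coherent cohomology in degrees $\le0$. The points of the cone stack $\fE(E)=h^1/h^0(E^\vee)$ over $T\to X$ are the maps $E|_T\to\cO_T[1]$, with homotopies as isomorphisms. It has the following properties.
\begin{itemize}
\item A map $E\to E'$ that is bijective on $h^0$ and surjective on $h^{-1}$ induces a closed immersion $\fE(E')\hookrightarrow\fE(E)$.
\item If $E$ is perfect of amplitude $[-1,0]$, then $\fE(E)$ is a vector bundle stack, hence smooth over $X$.
\item If $E''$ is the mapping cone of $E'\to E$, then $\fE(E'')$ is the fiber of $\fE(E)\to\fE(E')$ over the zero section. If all three complexes are perfect of amplitude $[-1,0]$, then $\fE(E)\to\fE(E')$ is a torsor under $\fE(E'')$, hence smooth.
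\item For a DM morphism $f$, the cone $C_f$ is a closed subcone stack of $\fE(\bL_f)$, functorially in $f$.
\end{itemize}

A perfect obstruction theory (POT) for $f$ is a map $\phi_f\colon E_f\to\bL_f$, bijective on $h^0$ and surjective on $h^{-1}$, with $E_f$ perfect of amplitude $[-1,0]$. It induces a closed immersion $\iota_f\colon C_f\hookrightarrow\fE_f:=\fE(E_f)$. We write $0_f$ for the zero section of $\fE_f$.

\section{Virtual Pullbacks}

\subsection{Specialization maps}
Let $t$ be any function on a stack $Z$, possibly a zerodivisor. The Gysin pullback along $\{0\}\to\bA^1$ is
\[
t^!\colon K_0(Z)\to K_0(Z_{t=0}),\qquad [F]\mapsto[F/tF]-[\ker(t\colon F\to F)].
\]
It vanishes on sheaves killed by $t$. By (K1) it factors through a map
\[
\spe_t\colon K_0(Z_{t\neq0})\to K_0(Z_{t=0}),
\]
which does not change when $t$ is multiplied by a unit. Below, $\pr$ denotes the projection forgetting a factor $\Gm$ or $\bA^1$.

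\begin{lem}\label{lem:sp}
\begin{enumerate}
\item The maps $\spe_t$ commute with proper pushforwards and with bivariant classes, in particular with Gysin pullbacks.
\item For $Z=T\times\bA^1$, the map $\spe_t\circ\pr^*$ is the identity of $K_0(T)$.
\item For two functions $s,t$ on $Z$, we have
\[
\spe_s\circ\spe_t=\spe_t\circ\spe_s\colon K_0(Z_{st\ne0})\to K_0(Z_{s=t=0}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The operations in (1) commute with $t^!$ and with restriction to $t\neq0$. In (2), $t$ is injective on $\pr^*F$ with cokernel $F$. In (3), extend the given class to $\beta\in K_0(Z)$. The two sides are $s^!t^!\beta$ and $t^!s^!\beta$, which agree by (K2).
\end{proof}

\subsection{Virtual pullbacks}

\begin{defn}[{cf. \cite[Definition 2.2]{Qu}}]\label{def}
Let $f\colon X\to Y$ be a DM morphism with a POT. For $Y'\to Y$, specialization on $M_f\times_YY'$ defines $\sigma_f=\spe_t\circ\pr^*$, and the virtual pullback $f^!$ is the composite
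\[
K_0(Y')\xrightarrow{\sigma_f}K_0(C_f\times_YY')\xrightarrow{\iota_{f*}}K_0(\fE_f\times_YY')\xrightarrow{0_f^!}K_0(X\times_YY').
\]
\end{defn}

This is the operation of \cite{Qu}. There the deformation space is extended over $\bP^1$, which does not affect specialization, and one uses $M_{f'}$ with the induced POT for $f'\colon X\times_YY'\to Y'$. But $f'=f\times_{\id_Y}\id_{Y'}$. So $M_{f'}\to M_f\times_YY'$ is a closed immersion and an isomorphism where $t\ne0$, by Lemma \ref{lem:prod}. By Lemma \ref{lem:sp}(1), the two spaces give the same class on $\fE_f\times_YY'$.

\subsection{Bivariance}

\begin{thm}\label{thm:biv}
The virtual pullback $f^!$ is a bivariant class, and it commutes with every bivariant class. In particular, any two virtual pullbacks commute.
\end{thm}

\begin{proof}
Each of the four operations in $f^!=0_f^!\circ\iota_{f*}\circ\spe_t\circ\pr^*$ is defined on the base changes of a fixed diagram over $Y$. Each commutes with proper pushforwards, by (K2) and Lemma \ref{lem:sp}(1). Each commutes with bivariant classes, by their definition and Lemma \ref{lem:sp}(1). Gysin pullbacks are among the bivariant classes, so both assertions follow.
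\end{proof}

\subsection{Functoriality}
Let $f\colon X\to Y$ and $g\colon Y\to S$ be DM morphisms, and let $h=g\circ f$. Assume that their POTs form a \emph{compatible triple} \cite[Definition 4.5]{Ma}, that is, a morphism of distinguished triangles
\begin{equation}\label{triple}
\vcenter{\xymatrix{
f^*E_g\ar[r]^-u\ar[d]^{f^*\phi_g}&E_h\ar[r]\ar[d]^{\phi_h}&E_f\ar[r]\ar[d]^{\phi_f}&f^*E_g[1]\ar[d]\\
f^*\bL_g\ar[r]&\bL_h\ar[r]&\bL_f\ar[r]&f^*\bL_g[1].
}}
\end{equation}
The bottom row is obtained by taking cotangent complexes in the square
\begin{equation}\label{square}
\vcenter{\xymatrix{
(X\xrightarrow{f}Y)\ar[r]\ar[d]&(X\xrightarrow{h}S)\ar[d]\\
(Y\xrightarrow{\id}Y)\ar[r]&(Y\xrightarrow{g}S).
}}
\end{equation}
This square is cartesian. Hence Lemma \ref{lem:prod} gives a closed immersion
\begin{equation}\label{W}
M_f\hookrightarrow W:=M_h\times_{M_g}(Y\times\bA^1)
\end{equation}
over $Y\times\bA^1$. We have $W_{t\ne0}=Y\times\Gm$ and $W_{t=0}=C_h\times_{C_g}Y$. We first check that $W$ computes $f^!$.

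\begin{lem}\label{lem:W}
The map $C_h\to C_g$ extends to a morphism of cone stacks $q\colon\fE_h\to\fE_g$ over $f$, such that $\fE_h\to f^*\fE_g$ is smooth and $\fE_h\times_{\fE_g}Y\simeq\fE_f$. For the resulting closed immersion $\kappa\colon W_{t=0}\hookrightarrow\fE_f$ we have
\[
f^!=0_f^!\circ\kappa_*\circ\spe_t\circ\pr^*,
\]
where $\spe_t$ is taken on $W$. This formula also holds after any base change $Y'\to Y$.
\end{lem}

\begin{proof}
Take $q=\fE(u)$, choose a homotopy for the left square of \eqref{triple}, and identify the top row with the mapping cone triangle of $u$. The first assertion then follows from \S\ref{ss:pot}.

The homotopy induces a map of mapping cones $\phi'_f\colon E_f\to\bL_f$, and the restriction $\iota'_f$ of $\kappa$ to $C_f$ is the map induced by $\phi'_f$. By \eqref{W} and Lemma \ref{lem:sp}(1), the right side of the formula is $0_f^!\circ\iota'_{f*}\circ\sigma_f$.

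It remains to allow for $\phi'_f\neq\phi_f$. Both maps make \eqref{triple} commute, and hence so does $(1-\lambda)\phi_f+\lambda\phi'_f$ on $X\times\Spec k[\lambda]$. By the five lemma, this map is bijective on $h^0$ and surjective on $h^{-1}$. It gives a closed immersion $\iota\colon C_f\times\bA^1\hookrightarrow\fE_f\times\bA^1$. For $c\in K_0(C_f\times_YY')$, the Gysin pullbacks of $0_f^!\iota_*\pr^*c$ at $\lambda=0$ and $\lambda=1$ are $0_f^!\iota_{f*}c$ and $0_f^!\iota'_{f*}c$, by (K2). They agree by (K4).
\end{proof}

Let $P=M_g\times_{\bA^1}\bA^2$ be the base change along $(s,t)\mapsto st$. It is flat over $\bA^2$, and its projection to $M_g$ sends $P_{t=0}$ to $C_g$. This gives a map $(P_{t=0}\to P)\to g$. By Lemma \ref{lem:univ} we get a second morphism
\[
m\colon P\to M_g
\]
over $S$, natural in $g$, under which the parameter of $M_g$ pulls back to $t$.

\begin{lem}\label{lem:m}
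\begin{enumerate}
\item The map $(m,s)\colon P_{s\neq0}\to M_g\times\Gm$ is an isomorphism.
\item On $P_{t=0}=C_g\times\bA^1$, the map $m$ is scalar multiplication $(c,s)\mapsto sc$.
\item On $P_{s=0}=C_g\times\bA^1$, it is the composite $C_g\times\bA^1\to Y\times\bA^1\to M_g$.
\end{enumerate}
At $s=t=0$, the identifications in \textup{(2)} and \textup{(3)} are related by the isomorphism $0\cdot c\simeq0$ of the cone stack $C_g$.
\end{lem}

\begin{proof}
If $g$ is $\Spec A/J\to\Spec A$, then $m$ is given by the inclusion
\[
A[t,J/t]\subset A[s,t,J/(st)],\qquad \frac{x}{t}=s\cdot\frac{x}{st}\quad(x\in J).
\]
Inverting $s$, setting $t=0$, and setting $s=0$ give (1), (2), (3) respectively. Now pass along the classes of \S\ref{ss:dm}. For the algebraic spaces attached to $g_0$ and $g_1$, the assertions are an isomorphism and two equalities of maps. By naturality they form an isomorphism and two equalities of maps of groupoids. Taking quotients proves them for $g$. It also proves the last sentence, since all three $2$-isomorphisms are identities on the presentation.
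\end{proof}

\begin{thm}[Functoriality]\label{thm:func}
For a compatible triple \eqref{triple}, we have $h^!=f^!\circ g^!$ as bivariant classes.
\end{thm}

\begin{proof}
We leave pushforwards along closed immersions out of the notation. They commute with all operations used, by (K2) and Lemma \ref{lem:sp}(1).

Consider the stack
\[
D=M_h\times_{M_g,\,m}P
\]
over $S\times\bA^2$. Lemma \ref{lem:m}, and the fact that $M_h\to M_g$ is an isomorphism where $t\neq0$, give
\begin{align}
D_{s\ne0}&=M_h\times\Gm,\quad\text{with $t$ the parameter of $M_h$},\label{D1}\\
D_{t\ne0}&=M_g\times\Gm,\quad\text{with $st$ the parameter of $M_g$},\label{D2}\\
D_{t=0}&=C_h\times_{C_g}(C_g\times\bA^1)\ \hookrightarrow\ \fV:=\fE_h\times_{\fE_g}(\fE_g\times\bA^1),\label{D3}\\
D_{s=0}&=W\times_YC_g\ \hookrightarrow\ W\times_Y\fE_g.\label{D4}
\end{align}
Here $\fV$ parametrizes triples $(e,e',s)$ with an isomorphism $q(e)\simeq se'$. It is smooth over $f^*\fE_g\times\bA^1$ by Lemma \ref{lem:W}, hence smooth over $X\times\bA^1$, and
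\[
\fV_{s\neq0}=\fE_h\times\Gm,\qquad \fV_{s=0}=\fE_f\times_Y\fE_g.
\]
Let $z\colon X\times\bA^1\to\fV$ be the zero section. By (K3), $z^!$ acts as $0_h^!$ on $\fV_{s\ne0}$ and as $0_f^!\circ0_g^!$ on $\fV_{s=0}$. By the last sentence of Lemma \ref{lem:m}, both \eqref{D3} and \eqref{D4} (the latter followed by $\kappa\times\id$) embed $D_{s=t=0}=W_{t=0}\times_YC_g$ in $\fV_{s=0}$ by $\kappa\times\iota_g$.

Let $a\in K_0(S)$, and let $\alpha$ be its pullback to $D_{st\ne0}=S\times\Gm^2$. By \eqref{D1} and \eqref{D2},
\[
\spe_t\alpha=\pr^*\sigma_h(a),\qquad \spe_s\alpha=\pr^*\sigma_g(a).
\]
For the second equality, note that $s$ and $st$ differ by a unit on $D_{t\ne0}$. Lemma \ref{lem:sp}(3) now gives
\[
\spe_s\pr^*\sigma_h(a)=\spe_t\pr^*\sigma_g(a)\quad\text{in }K_0(\fV_{s=0}).
\]
Apply $z^!$ to both sides, and move Gysin pullbacks past $\spe$ and $\pr^*$. On the left we work in \eqref{D3} and use Lemma \ref{lem:sp}(2) for $X\times\bA^1$:
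\[
z^!\spe_s\pr^*\sigma_h(a)=\spe_s\pr^*\bigl(0_h^!\sigma_h(a)\bigr)=h^!(a).
\]
On the right we work in \eqref{D4} and use Lemma \ref{lem:W}:
\[
0_f^!\,0_g^!\spe_t\pr^*\sigma_g(a)=0_f^!\spe_t\pr^*\bigl(0_g^!\sigma_g(a)\bigr)=f^!(g^!(a)).
\]

For $S'\to S$ and $a\in K_0(S')$, apply $-\times_SS'$ to every stack in this proof. The identifications, the closed immersions and the smoothness of $\fV$ are preserved. By Definition \ref{def} and Lemma \ref{lem:W}, the same computation gives $h^!(a)=f^!(g^!(a))$.
\end{proof}

\begin{rmk}
The inclusion \eqref{W} can be strict. Take $S=\Spec k[x]$, $Y=V(x^2)$ and $X=V(x)$. Then $M_h=\Spec k[t,y]$ with $x=ty$, and inside it $W=V(ty^2)$ while $M_f=V(y^2)$. The extra component of $W$ lies in $t=0$, so it does not affect specialization. In this example $D$ is the hypersurface $sv=ty^2$ in $\bA^4$, where $v=x^2/(st)$, and one sees directly that $D_{s=0}=W\times\bA^1$.
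\end{rmk}

\begin{thebibliography}{99}

\bibitem{AS} D. Anderson, S. Payne, \emph{Operational $K$-theory}, Doc. Math. \textbf{20} (2015), 357--399.

\bibitem{BF} K. Behrend, B. Fantechi, \emph{The intrinsic normal cone}, Invent. Math. \textbf{128} (1997), 45--88.

\bibitem{CI} A. Cela, A. Iribar L\'opez, \emph{Bivariant Chow groups of algebraic stacks}, arXiv:2612.26845.

\bibitem{DFJ} F. D\'eglise, N. Feld, F. Jin, \emph{Homotopy coherent Gysin functoriality}, arXiv:2605.01855.

\bibitem{DJK} F. D\'eglise, F. Jin, A. A. Khan, \emph{Fundamental classes in motivic homotopy theory}, J. Eur. Math. Soc. \textbf{23} (2021), 3935--3993.

\bibitem{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer-Verlag, Berlin, 1998.

\bibitem{HR} J. Hall, D. Rydh, \emph{Perfect complexes on algebraic stacks}, Compos. Math. \textbf{153} (2017), 2318--2367.

\bibitem{HKR} J. Hekking, A. A. Khan, D. Rydh, \emph{Deformation to the normal bundle and blow-ups via derived Weil restrictions}, arXiv:2511.19412.

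\bibitem{Kh1} A. A. Khan, \emph{Intersection theory on derived stacks}, arXiv:1909.01332.

\bibitem{Kh2} A. A. Khan, \emph{K-theory and G-theory of derived algebraic stacks}, Jpn. J. Math. \textbf{17} (2022), 1--61.

\bibitem{KP} Y.-H. Kiem, H. Park, \emph{Virtual intersection theories}, Adv. Math. \textbf{388} (2021), 107858.

\bibitem{KKP} B. Kim, A. Kresch, T. Pantev, \emph{Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee}, J. Pure Appl. Algebra \textbf{179} (2003), 127--136.

\bibitem{Kr} A. Kresch, \emph{Cycle groups for Artin stacks}, Invent. Math. \textbf{138} (1999), 495--536.

\bibitem{LMB} G. Laumon, L. Moret-Bailly, \emph{Champs alg\'ebriques}, Springer-Verlag, Berlin, 2000.

\bibitem{Ma} C. Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. \textbf{21} (2012), 201--245.

\bibitem{May} A. Mayeux, \emph{Multi-centered dilatations, congruent isomorphisms and Rost double deformation space}, arXiv:2303.07712.

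\bibitem{Pa} H. Park, \emph{Virtual pullbacks in Donaldson-Thomas theory of Calabi-Yau 4-folds}, arXiv:2110.03631.

\bibitem{Qu} F. Qu, \emph{Virtual pullbacks in $K$-theory}, Ann. Inst. Fourier \textbf{68} (2018), 1609--1641; arXiv:1608.02524.

\bibitem{Ro} M. Rost, \emph{Chow groups with coefficients}, Doc. Math. \textbf{1} (1996), 319--393.

\bibitem{Ta} L. Tang, \emph{The $\mathbf{P}^1$-motivic Gysin map}, arXiv:2604.24888.

\end{thebibliography}

\end{document}
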